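\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Bi}{{\mathcal B}^\infty}
\newcommand{\px}{\langle x\rangle}
\newcommand{\pxi}{\langle\xi\rangle}
\newcommand{\pD}{\langle D_x\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title{A single energy for semilinear $p$-evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ascanelli and Boiti on local
well-posedness in $H^\infty$ for semilinear $p$-evolution equations with
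complex lower order coefficients. It rests on one explicit energy and needs
neither the Nash--Moser theorem nor the sharp G{\aa}rding and
Fefferman--Phong inequalities.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $p\geq2$ be an integer and $D=-i\partial$. This note concerns the Cauchy
problem
\begin{equation}\label{CP}
\begin{cases}
D_tu+L_uu=f(t,x),&(t,x)\in[0,T]\times\R,\\
u(0,x)=u_0(x),&x\in\R,
\end{cases}
\end{equation}
where
\begin{equation}\label{Lu}
L_u:=a_p(t)D_x^p+\sum_{j=0}^{p-1}a_j(t,x,u)D_x^j .
\end{equation}
We always assume that $a_p\in C([0,T];\R)$ and that, for $j<p$, the coefficient
$a_j\in C([0,T];C^\infty(\R\times\C))$ and each of its derivatives in $(x,w)$
are bounded on $[0,T]\times\R\times\{|w|\leq R\}$ for every $R$. We write
$\px=(1+x^2)^{1/2}$, $\|\cdot\|_s$ for the norm of $H^s=H^s(\R)$, and
$H^\infty=\bigcap_sH^s$.

Already for linear equations, well-posedness in $H^\infty$ imposes a logarithmic
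bound on the integrals of $\Im a_{p-1}$ in $x$; see \cite{I} for $p=2$ and
\cite{ABZnec} for general $p$. Thus $\px^{-1}$ is the critical rate of decay.
At this rate the linear problem is well-posed with a finite loss of
derivatives (\cite{KB} for $p=2$, \cite{ABZ} in general). The semilinear problem
was solved in \cite{ABZ3} for $p=3$ under a faster decay, and then by Ascanelli
and Boiti \cite[Theorem 1.3]{AB} for all $p$ at the critical rate. We prove
their theorem in the following, somewhat stronger, form.

\begin{Th}\label{main}
Suppose that there are a constant $C_p>0$ and a locally bounded function
$\gamma:\C\to\R^+$ such that, on $[0,T]\times\R\times\C$,
\begin{align}
a_p(t)&\geq C_p,\label{H0}\\
|\Im a_j|&\leq\gamma(w)\px^{-\frac{j}{p-1}},&&1\leq j\leq p-1,\label{H1}\\
|\Im D_xa_j|+|D_wa_j|&\leq\gamma(w)\px^{-\frac{j-1}{p-1}},
&&2\leq j\leq p-1.\label{H2}
\end{align}
Suppose also that the $a_j$ are holomorphic in $w$, or that $p$ is odd. Then for
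every $u_0\in H^\infty$ and $f\in C([0,T];H^\infty)$ there is $T^*\in(0,T]$ such
that \eqref{CP} has exactly one solution $u\in C([0,T^*];H^\infty)$.
\end{Th}

Here $\partial_w=\frac12(\partial_{\Re w}-i\partial_{\Im w})$. The hypotheses of
\cite{AB} include \eqref{H0}--\eqref{H2}. For $j\geq3$ they require the faster
decay $\px^{-j/(p-1)}$ in \eqref{H2}, and also the decay of higher derivatives.

\begin{Rem}
In \cite{AB} the chain rule is applied with $\partial_w$ alone (see the proofs
of Lemmas 2.3 and 3.2 there), so the coefficients are treated as holomorphic in
$w$. The sequel \cite[Definition 1.1]{AAC1} makes this convention explicit. If
one asks only for smoothness in $(\Re w,\Im w)$, then the statement remains true
for odd $p$, by Theorem \ref{main}, and is false for every even $p$, by
Proposition \ref{counter} below.
\end{Rem}

The proof in \cite{AB} has two parts. The linearized equation is conjugated as
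in \cite{ABZ}, with $p-1$ symbols whose sizes are fixed one after another. This
involves repeated use of the sharp G{\aa}rding theorem, with control of all its
remainders, and then the Fefferman--Phong inequality. The resulting estimate
loses derivatives, so the nonlinear problem is solved by the Nash--Moser
theorem. The Nash--Moser scheme is used again in \cite{AAC1}, and the iterated
sharp G{\aa}rding argument in \cite{AAC2}.

We replace each part by a simple observation. First, set
\begin{equation}\label{rm}
r(x):=\px^{-\frac1{p-1}},\qquad m(x,\xi):=1+r(x)\pxi .
\end{equation}
By \eqref{H1}, the harmful term of order $j$ is $O(m^j)$. A correction of size
$m^{p-1}$, which is needed anyway for $j=p-1$, therefore dominates all of them.
The corrected symbol is elliptic with respect to $m^{p-1}$, and a square root
gives the lower bound. Second, the loss of derivatives arises only when one
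converts the corrected energy back into a Sobolev norm. Multiplication by smooth
functions is bounded for this energy, so we can carry out the classical
nonlinear energy method without ever converting back.

The ingredients are not new. Our symbol $\lambda$ is a closed-form variant of
the first symbol $\lambda_{p-1}$ of \cite{ABZ}, which goes back to \cite{KB}.
Energies made of $\|Qv\|_0^2$, with $Q$ pseudodifferential, plus a weaker norm
were used by Doi \cite{D}. The square root argument is classical (cf.\
\cite[Section 18.1]{H}), and so is the combination of weighted energies with
differentiation of the equation (cf.\ \cite{CKS}). Sobolev solutions of
nonlinear problems whose linearization loses derivatives were constructed for
weakly hyperbolic equations in, for instance, \cite{R}.

Section \ref{lin} constructs the energy and Section \ref{semi} proves Theorem
\ref{main}. They use only the basic symbolic calculus, recalled in Appendix
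\ref{app}. Section \ref{further} is not part of the proof; it explains the
regularity assumptions. We do not discuss the extensions to $a_p=a_p(t,x)$ and
to $x\in\R^n$ in \cite[Section 4]{AB}.

\section{The linearized problem}\label{lin}

Let $\Bi$ be the space of smooth functions $b$ on $\R$ for which all the norms
$|b|_K:=\max_{\beta\leq K}\sup|\partial_x^\beta b|$ are finite. Time plays no
role in this section. We consider operators $L=\sum_{j=0}^pb_j(x)D_x^j$, with
$b_j\in\Bi$ and $b_p$ a real constant, such that
\begin{gather}
b_p\geq C_p,\qquad|\Im b_{p-1}|\leq Ar^{p-1},\label{LA}\\
\max_{0\leq j\leq p}|b_j|_K\leq B,\qquad
|\Im b_j|\leq Br^j,\quad|b_j'|\leq Br^{j-1}\quad(1\leq j\leq p-1).\label{LB}
\end{gather}
The point of the next result is that the norm and the number $K$ do not depend
on $B$.

\begin{Th}\label{energy}
For every $A\geq0$ there are positive integers $K,\sigma$, a constant $C$ and an
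inner product $(\cdot,\cdot)$ on $H^\infty$, with norm $\tn{\cdot}$, such that
for all $v\in H^\infty$:
\begin{itemize}
\item[(i)] $\|v\|_0\leq\tn v\leq C\|v\|_\sigma$, and $\tn{\bar v}=\tn v$ if $p$
is odd;
\item[(ii)] $\tn{bv}\leq C|b|_K\tn v$ for every $b\in\Bi$;
\item[(iii)] $\Re(\pD^{2p}v,v)\geq-C\tn v^2$;
\item[(iv)] $\Re(iLv,v)\geq-C_B\tn v^2$ for every $B>0$ and every $L$
satisfying \eqref{LA}, \eqref{LB}, with $C_B$ independent of $L$ and $v$.
\end{itemize}
\end{Th}

We call \emph{weight} any function $W(x,\xi)$ such that
$C^{-1}\pxi^{-k}\leq W\leq C\pxi^k$ for some $C,k>0$. The class $S(W)$ consists
of the symbols $a$ with
\[
|\partial_\xi^\alpha\partial_x^\beta a|\leq
C_{\alpha,\beta}\,W\pxi^{-\alpha+\beta/2},\qquad\alpha,\beta\geq0,
\]
and $S_n(W):=S(W\pxi^{-n/2})$. Modulo $S_1$, composing operators multiplies
their symbols and taking the adjoint conjugates the symbol; see \eqref{calc}.
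Adjoints refer to the product $\langle\cdot,\cdot\rangle$ of $L^2$. Note that
$m$ is a weight, since $1\leq m\leq2\pxi$.

The energy is built from the symbol
\[
\lambda(x,\xi):=\Big(\frac{\xi}{\pxi}\Big)^{p-1}
\int_{x/\pxi^{p-1}}^{x}\frac{dy}{\langle y\rangle}.
\]

\begin{Lemma}\label{lambda}
We have $|\lambda|\leq(p-1)\log\pxi$ and
\begin{gather}
|\partial_\xi^\alpha\lambda|\leq C_\alpha\pxi^{-\alpha}\ \ (\alpha\geq1),\qquad
|\partial_\xi^\alpha\partial_x^\beta\lambda|\leq
C_{\alpha,\beta}\px^{-1}\pxi^{-\alpha}\ \ (\beta\geq1),\label{lam1}\\
\xi^{p-1}\partial_x\lambda\geq2^{1-p}(m-1)^{p-1}-1.\label{lam2}
\end{gather}
\end{Lemma}

\begin{proof}
Write $\lambda=\omega(\xi)\ell(x,\xi)$, where $\ell$ is the integral. From
$\langle y\rangle\geq|y|$ we get $|\ell|\leq(p-1)\log\pxi$. With
$\varrho:=(x^2+\pxi^{2p-2})^{-1/2}\leq\min\{\px^{-1},\pxi^{1-p}\}$ we have
\[
\partial_x\ell=\px^{-1}-\varrho,\qquad
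\partial_\xi\ell=(p-1)\frac{\xi}{\pxi^2}\,x\varrho,\qquad
|\partial_\xi^\alpha\partial_x^\beta\varrho|\leq
C_{\alpha,\beta}\,\varrho\pxi^{-\alpha}.
\]
Since $\omega'$ is a symbol of order $-3$, it absorbs the logarithm, and
\eqref{lam1} follows. Finally,
$\xi^{p-1}\partial_x\lambda=\omega^2\pxi^{p-1}(\px^{-1}-\varrho)\geq0$ and
$\pxi^{p-1}\px^{-1}=(m-1)^{p-1}$. This gives \eqref{lam2}: for $|\xi|\geq1$ we
have $\omega^2\geq2^{1-p}$, and for $|\xi|\leq1$ the right-hand side is negative.
\end{proof}

Decay passes from a function to its derivatives by the Landau--Kolmogorov
inequality. If $g$ is smooth near $y+\Omega$, where $\Omega$ is the closed unit
ball of $\R^d$, then
\begin{equation}\label{LK}
h^{|\nu|}|\partial^\nu g(y)|\leq C_{n,d}\Big(\sup_{y+\Omega}|g|
+h^n\sup_{y+\Omega}|\nabla^ng|\Big),\qquad0<h\leq1,\ |\nu|\leq n.
\end{equation}
Indeed, the Taylor polynomial of degree $n-1$ of $z\mapsto g(y+hz)$ is bounded
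on $\Omega$ by the right-hand side, and hence so are its coefficients. We shall
use \eqref{LK} together with the fact that $r(x')\leq Cr(x)$ for $|x-x'|\leq1$.

The only lower bound we need is the elliptic G{\aa}rding inequality.

\begin{Lemma}\label{garding}
Let $W\geq1$ be a weight, and let $a\in S(W)$ satisfy $\Re a\geq W/2$. If $G$
has symbol in $a+S_1(W)$, then $\Re\langle Gv,v\rangle\geq-C\|v\|_0^2$ for
$v\in H^\infty$. The constant is controlled by finitely many seminorms of $a$
and of the remainder, whose number depends only on $W$.
\end{Lemma}

\begin{proof}
Put $H:=(G+G^*)/2$ and $e:=\sqrt{\Re a}$, so that $e^{\pm1}\in S(W^{\pm1/2})$.
We construct operators $E_n$, $n\geq1$, with symbols $e_n\in e+S_1(W^{1/2})$,
such that the symbol $\rho_n$ of $H-E_n^*E_n$ belongs to $S_n(W)$. Take
$e_1:=e$ and $e_{n+1}:=e_n+\rho_n/(2e)$. Modulo $S_{n+1}(W)$ we have
$\rho_{n+1}\equiv\rho_n-\Re\rho_n$, and also $\rho_n\equiv\bar\rho_n$, because
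$H-E_n^*E_n$ is symmetric. Hence $\rho_{n+1}\in S_{n+1}(W)$. Once
$W\pxi^{-n/2}$ is bounded, $\rho_n(x,D_x)$ is bounded on $L^2$, and
$\langle Hv,v\rangle\geq\|E_nv\|_0^2-C\|v\|_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
{\bf Step 1. The norm.} Define
\[
M:=\frac{2^{p-1}(A+1)}{pC_p},\qquad q:=\pxi^{p+M(p-1)}e^{-M\lambda},\qquad
Q:=q(x,D_x),
\]
and
\[
(v,z):=\langle Qv,Qz\rangle+\langle v,z\rangle .
\]
By Lemma \ref{lambda}, $\pxi^p\leq q\leq\pxi^\sigma$ for some integer $\sigma$.
Since $\px^{-1}\pxi^{p-2}\leq m^{p-2}$, the same lemma gives
\begin{equation}\label{q}
q^{\pm1}\in S(q^{\pm1}),\qquad
\pxi^{p-2}D_x^\alpha q\in S(qm^{p-2})\quad(\alpha\geq1).
\end{equation}
If $p$ is odd, then $q$ is real and even in $\xi$, so $Q\bar v=\overline{Qv}$.
This proves (i).

If $G$ has symbol $g\in S(q)$, then Lemma \ref{garding} applies to
$\mu Q^*Q-G^*G$ for a large constant $\mu$, with $W=q^2$ and $a=\mu q^2-|g|^2$.
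It yields $\|Gv\|_0\leq C\tn v$. The choice $G=Q\circ b$ with $|b|_K\leq1$ gives
(ii), where $K$ will be fixed at the end. The choice $G=\pD^p$ gives
\begin{equation}\label{Hp}
\|v\|_p\leq C\tn v .
\end{equation}
For (iii), apply Lemma \ref{garding} to $Q^*Q\pD^{2p}$, with $a=W=q^2\pxi^{2p}$.

\smallskip\noindent{\bf Step 2. Two symbols.}
Let $g\in\Bi$ satisfy $|g|\leq Br^j$. By \eqref{LK} with $h=\pxi^{-1/2}$ and
$n\geq\max\{\beta,2j\}$,
\[
|\partial_x^\beta g|\leq C\pxi^{\beta/2}(r^j+\pxi^{-j}),
\qquad\text{so that}\quad\pxi^jg\in S(m^j).
\]
We apply this to $\Im b_j$ and, with $j-1$ in place of $j$, to $b_j'$. As
$\pxi^{-1}D_x$ preserves each class $S(W)$, we obtain
\begin{equation}\label{b}
\pxi^j\Im b_j\in S(m^j),\qquad
\pxi^{j-\alpha}D_x^\alpha b_j\in S(m^{p-2})\qquad(\alpha\geq1,\ 0\leq j\leq p),
\end{equation}
the cases $j=0$ and $j=p$ being trivial. Since $L^*=\sum_jD_x^j\circ\bar b_j$,
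the Leibniz rule and \eqref{b} show that
\begin{equation}\label{skew}
\tfrac i2(L-L^*)\quad\text{has symbol in}\quad
-\xi^{p-1}\Im b_{p-1}+S(m^{p-2}).
\end{equation}
Up to a remainder of arbitrarily negative order, the symbol of $[Q,L]$ is a
finite sum of the expressions
\[
\frac1{\alpha!}\Big((\partial_\xi^\alpha q)(D_x^\alpha b_j)\xi^j
-b_j(\partial_\xi^\alpha\xi^j)D_x^\alpha q\Big),
\qquad\alpha\geq1,\ 0\leq j\leq p .
\]
The first product lies in $S(qm^{p-2})$ by \eqref{b}. So does the second, by
\eqref{q}, unless $j=p$ and $\alpha=1$. Therefore
\begin{equation}\label{comm}
i[Q,L]\quad\text{has symbol in}\quad
Mpb_p\,q\,\xi^{p-1}\partial_x\lambda+S(qm^{p-2}).
\end{equation}

\smallskip\noindent{\bf Step 3. Ellipticity.} Consider
\[
G:=i[Q,L]+\tfrac i2(L-L^*)Q=iQL-\tfrac i2(L+L^*)Q .
\]
By \eqref{skew}, \eqref{comm} and $m\leq2\pxi$, its symbol is $qg$, where
\[
g\in Mpb_p\,\xi^{p-1}\partial_x\lambda-\xi^{p-1}\Im b_{p-1}+S(m^{p-3/2})
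\subset S(m^{p-1}).
\]
From \eqref{LA}, \eqref{lam2} and the choice of $M$ we get
\[
\Re g\geq(m-1)^{p-1}-C_Bm^{p-3/2}\geq\tfrac12m^{p-1}-\mu
\]
for a constant $\mu=\mu(B)>0$. So Lemma \ref{garding} applies to
$Q^*(G+\mu Q)$, with $W=q^2m^{p-1}$ and $a=q^2(g+\mu)$. As $L+L^*$ is symmetric,
\[
\Re\langle iQLv,Qv\rangle=\Re\langle Gv,Qv\rangle
\geq-\mu\|Qv\|_0^2-C_B\|v\|_0^2 .
\]
Moreover $|\langle Lv,v\rangle|\leq C_B\tn v^2$ by \eqref{Hp}, and (iv) follows.

It remains to fix $K$. We have used finitely many seminorms of finitely many
symbols. Which ones are needed depends on the orders, that is, on $p$ and
$\sigma$, but not on $B$. They involve only finitely many derivatives of $b$ and
of the $b_j$, and we let $K$ be the highest order that occurs.
\end{proof}

\section{The semilinear problem}\label{semi}

Given $R>0$, we apply Theorem \ref{energy} with $A:=\sup_{|w|\leq R}\gamma(w)$.
We set $s_0:=2K+2p+4$ and, for integers $s\geq0$,
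\[
(u,v)_s:=\sum_{n=0}^s(D_x^nu,D_x^nv),\qquad\tn u_s^2:=(u,u)_s .
\]
Then $C_s^{-1}\|u\|_s\leq\tn u_s\leq C_s\|u\|_{s+\sigma}$. The letter $F$, with
or without an index, denotes increasing functions that do not depend on $t$ or
$u$ and may change from line to line.

\begin{Lemma}\label{coeff}
Let $u\in H^\infty$ with $|u|\leq R$, and put $b_j(x):=a_j(t,x,u(x))$. Then
\[
|\partial_x^\beta b_j|\leq F_\beta(\|u\|_{\beta+1})\min\{1,r^{j-\beta}\},
\qquad\beta\geq1,\ 0\leq j\leq p-1.
\]
\end{Lemma}

\begin{proof}
Let $\partial^\nu$ denote derivatives in $(x,\Re w,\Im w)$. By the chain rule
and Sobolev's inequality it suffices to show that
$|\partial^\nu a_j|\leq Cr^{j-|\nu|}$ for $1\leq|\nu|<j$ and bounded $w$. For
$\Im a_j$ this follows from \eqref{H1} and \eqref{LK}, with $h=r(x)$ and $n=j$.
Next,
\[
\partial_x\Re a_j=-\Im D_xa_j,\qquad
|\nabla_w\Re a_j|\leq2|D_wa_j|+|\nabla_w\Im a_j|,
\]
so the first derivatives of $\Re a_j$ are $O(r^{j-1})$ by \eqref{H2}. Apply
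\eqref{LK} to them, with $h=r(x)$ and $n=j-1$.
\end{proof}

The following estimate has no loss of derivatives.

\begin{Lemma}\label{noloss}
For $s\geq s_0$ and $u\in H^\infty$ with $|u|\leq R$,
\[
\Re(iL_uu,u)_s\geq-F_s(\|u\|_{s-1})\,\tn u_s^2 .
\]
\end{Lemma}

\begin{proof}
Let $0\leq n\leq s$. By the Leibniz rule, $D_x^n(L_uu)=L^{(n)}D_x^nu+Z_n$, where
\begin{align*}
L^{(n)}&:=L_u+\sum_{j=1}^{p-1}\ \sum_{1\leq\beta\leq j}\binom n\beta
(D_x^\beta b_j)D_x^{j-\beta},\\
Z_n&:=\sum_{j=0}^{p-1}\ \sum_{j<\beta\leq n}\binom n\beta
(D_x^\beta b_j)D_x^{n+j-\beta}u .
\end{align*}
The coefficients of order $p$ and $p-1$ of $L^{(n)}$ are those of $L_u$, so
\eqref{LA} holds with the same $A$ for every $n$. By \eqref{H1} and Lemma
\ref{coeff}, \eqref{LB} holds with $B=F_s(\|u\|_{K+p})$. Thus Theorem
\ref{energy}(iv) gives the required bound for $\Re(iL^{(n)}D_x^nu,D_x^nu)$.

By the chain rule, $Z_n$ is a linear combination of products
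$c(t,x,u)z_1\cdots z_l$ with $l\geq1$. Here $c$ is a derivative of some $a_j$,
and each $z_k$ is a derivative of $u$ or of $\bar u$ of order $n_k$, where
\[
s\geq n_1\geq\dots\geq n_l\geq0,\qquad n_1+\dots+n_l\leq s+p .
\]
In the holomorphic case $\bar u$ does not occur, and otherwise $p$ is odd. So
$\tn{z_1}\leq\tn u_s$ by Theorem \ref{energy}(i). For $k\geq2$ we have
$n_k+K+1\leq(s+p)/2+K+1\leq s-1$, whence
$|c(t,\cdot,u)z_2\cdots z_l|_K\leq F_s(\|u\|_{s-1})$. Theorem \ref{energy}(ii)
now gives $\tn{Z_n}\leq F_s(\|u\|_{s-1})\tn u_s$. Summing over $n$ ends the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1. Regularization.} Take $R:=\sup|u_0|+1$. For $0<\varepsilon\leq1$
consider the parabolic problem
\begin{equation}\label{par}
\partial_tu+\varepsilon\pD^{2p}u+iL_uu=if,\qquad u(0)=u_0 .
\end{equation}
For $s\geq s_0$ the map $u\mapsto L_uu$ from $H^s$ to $H^{s-p}$ is Lipschitz on
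bounded sets, uniformly in $t$. It is continuous in $t$ by dominated
convergence. The operator $\exp(-\varepsilon t\pD^{2p})$ gains $k$ derivatives
with norm $O((\varepsilon t)^{-k/(2p)})$, which is integrable in $t$ for $k<2p$.
Taking $k=p$ in Duhamel's formula, the contraction principle gives a solution
$u=u_\varepsilon$, continuous with values in $H^{s_0}$, which can be continued
as long as $\|u\|_{s_0}$ stays bounded. Taking $k=p+1$, we see by induction on
$s$ that $u$ is continuous with values in every $H^s$ on the same interval.
By \eqref{par} it is then of class $C^1$ with values in $H^\infty$.

\smallskip\noindent{\bf Step 2. Uniform bounds.} As long as $|u|\leq R$, Lemma
\ref{noloss} and Theorem \ref{energy}(iii) give
\begin{equation}\label{ode}
\frac d{dt}\tn u_s^2\leq F_s(\|u\|_{s-1})\big(1+\tn u_s^2\big),
\qquad s\geq s_0 .
\end{equation}
Also $|\partial_tu|\leq F(\|u\|_{s_0})$ by \eqref{par}, since $s_0>2p$. Here
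$F_s$ and $F$ depend on $f$ but not on $\varepsilon$. Consequently, while
\[
|u|\leq R\qquad\text{and}\qquad\tn u_{s_0}^2\leq\tn{u_0}_{s_0}^2+1,
\]
the left-hand sides grow at a rate bounded independently of $\varepsilon$. Hence
there is $T^*>0$ such that every $u_\varepsilon$ exists and satisfies both
inequalities on $[0,T^*]$. If $\tn{u_\varepsilon}_{s-1}$ is uniformly bounded on
$[0,T^*]$, then so is $\tn{u_\varepsilon}_s$, by \eqref{ode} and Gronwall's
lemma. The family $u_\varepsilon$ is therefore bounded in $C([0,T^*];H^s)$ for
every $s$.

\smallskip\noindent{\bf Step 3. Convergence and uniqueness.} Let
$u=u_\varepsilon$, $v=u_{\varepsilon'}$ and $z=u-v$. Then $z(0)=0$ and
\[
\partial_tz+iL_uz=-i(c_1z+c_2\bar z)-\pD^{2p}(\varepsilon u-\varepsilon'v),
\]
where
\[
c_1=\sum_{j=0}^{p-1}D_x^jv\int_0^1\partial_wa_j(t,x,v+\theta z)\,d\theta
\]
and $c_2$ is the same expression with $\partial_{\bar w}$. The norms $|c_1|_K$,
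$|c_2|_K$ are uniformly bounded, and $c_2=0$ in the holomorphic case. By Theorem
\ref{energy}(i), (ii) and (iv),
\begin{equation}\label{diff}
\frac d{dt}\tn z^2\leq C\tn z^2+C(\varepsilon+\varepsilon')^2 .
\end{equation}
So $u_\varepsilon$ converges in $C([0,T^*];L^2)$ as $\varepsilon\to0$. By Step 2
and interpolation it converges in every $C([0,T^*];H^s)$, and the limit solves
\eqref{CP}.

Finally, let $u,v\in C([0,T^*];H^\infty)$ be any two solutions of \eqref{CP},
and take the norm associated with some $R\geq\sup(|u|+|v|)$. Then \eqref{diff}
holds with $\varepsilon=\varepsilon'=0$, so $u=v$.
\end{proof}

\section{Further remarks on the assumptions}\label{further}

For even $p$, complex conjugation reverses the velocity of a wave packet. A term
in $\bar u$ can thus send a packet many times through the region where
$\Im a_{p-1}\neq0$, and the losses of derivatives accumulate.

\begin{Prop}\label{counter}
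Let $p$ be even, $a_p=1$ and $f=0$. There are $u_0\in H^\infty$ and coefficients
with the regularity stated after \eqref{Lu} such that \eqref{CP} has no solution
in $C([0,T^*];H^\infty)$ for any $T^*>0$. For $1\leq j\leq p-1$ the $a_j$ do not
depend on $w$ and satisfy $|\partial_x^\beta a_j|\leq C_\beta\px^{-1}$ for all
$\beta\geq0$. In particular, all the decay conditions of \cite{AB} hold.
\end{Prop}

\begin{proof}
Fix smooth functions $\psi,\chi_0$ with values in $[0,1]$ and $\kappa_0$ with
values in $[0,2]$ such that: $\psi=0$ on $(-\infty,\frac14]$ and $\psi=1$ on
$[\frac13,\infty)$; $\chi_0\in C_0^\infty(-2,2)$ equals $1$ on $[-1,1]$; and
$\kappa_0\in C_0^\infty(0,1)$ has integral $1$. Let $U(t):=e^{-itD_x^p}$. For
large $N$ put
\begin{gather*}
X:=N^{1/2},\qquad\tau:=\frac X{pN^{p-1}},\qquad\delta:=N^{-p-1},\\
\phi(x):=(p+3)(\log N)\,\psi\Big(\frac{\log\px}{\log N}\Big),\qquad
\chi(x):=\chi_0(x)+\chi_0(x-X).
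\end{gather*}

\noindent{\bf Step 1. Amplification.} Consider the $\R$-linear equation
\begin{equation}\label{model}
\partial_tv+i\big(D_x+i\theta(t)\phi'\big)^pv=N^{-1}\kappa(t)\chi\bar v,
\qquad-1\leq\theta\leq1,\quad0\leq\kappa\leq2 .
\end{equation}
For smooth $\theta,\kappa$ it is well-posed in $L^2$, because
$z=e^{-\theta\phi}v$ solves
\begin{equation}\label{modelz}
\partial_tz+iD_x^pz=-\theta'\phi z+N^{-1}\kappa\chi\bar z .
\end{equation}
Let $k\geq1$ and $d:=2k(\tau+\delta)$. We claim that for all large $N$ one can
choose $\theta,\kappa\in C_0^\infty(0,d)$ so that the propagator $\mathcal P$ of
\eqref{model} over $[0,d]$ satisfies
\begin{equation}\label{ampl}
\|\mathcal Pv\|_0>k\|v\|_k\qquad\text{for some }v\in C_0^\infty(-1,1).
\end{equation}

We first allow $\theta$ to be piecewise constant. For $\theta=\pm1$ and
$\kappa=0$, the propagator over a time $\tau$ is
$G_\pm=e^{\pm\phi}U(\tau)e^{\mp\phi}$. For $\theta=0$, the propagator over a
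time $\delta$ is $U(\delta)$ if $\kappa=0$; we call it $V(\delta)$ if
$\kappa(t)=\kappa_0(t/\delta)$. The operators $\Gamma_\pm:=N^{-p-3}G_\pm$ and
$J:=N^{p+2}(V(\delta)-U(\delta))$ are bounded on $L^2$ uniformly in $N$, since
$1\leq e^\phi\leq N^{p+3}$ and, by Duhamel's formula,
\[
Jv=\int_0^1\kappa_0(s)\,U(\delta-\delta s)
\big(\chi\overline{V(\delta s)v}\big)\,ds .
\]
Fix a real $g\in C_0^\infty(-1,1)$ with $\|g\|_0=1$. Let $[y,\pm]$ stand for any
function $c_Ne^{\pm iNx}g(x-y)+o(1)$, with $|c_N|=1$ and the error measured in
$L^2$ as $N\to\infty$. Since $p$ is even,
\[
\tau(\eta\pm N)^p=\tau N^p\pm X\eta+O(N^{-1/2}\langle\eta\rangle^p),
\]
so $U(\tau)$ sends $[y,\pm]$ to $[y\pm X,\pm]$. Since $\delta N^p\to0$, the
operators $U(t)$ and $V(t)$ with $t\leq\delta$ change $[y,\pm]$ by $o(1)$.
Finally, $e^\phi=1$ on $[-1,1]$ and $e^\phi=N^{p+3}$ on $[X-1,X+1]$, and
$\chi=1$ on both intervals. Hence
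\[
[0,+]\xrightarrow{\ \Gamma_+\ }[X,+]\xrightarrow{\ J\ }[X,-]
\xrightarrow{\ \Gamma_-\ }[0,-]\xrightarrow{\ J\ }[0,+].
\]
For $v=e^{iNx}g$ it follows that
\[
\big\|\big((V(\delta)-U(\delta))G_-(V(\delta)-U(\delta))G_+\big)^kv\big\|_0
=N^{2k}(1+o(1)),
\]
whereas $\|v\|_k=O(N^k)$. Expanding the product gives $4^k$ propagators over
$[0,d]$, and for large $N$ one of them satisfies \eqref{ampl}.

Now keep $N$ fixed, and replace each jump of $\theta$ (including the one from
$0$ to $1$ at $t=0$) by a smooth monotone transition of length $\varepsilon$. On
a transition $\int|\theta'|\,dt=1$, so by \eqref{modelz} the propagators of
\eqref{model} there are bounded on $L^2$ and on $H^p$, uniformly in
$\varepsilon$. By \eqref{model} they tend strongly to the identity of $L^2$ as
$\varepsilon\to0$. Thus \eqref{ampl} survives the smoothing, and the claim is
proved.

\smallskip\noindent{\bf Step 2. The coefficients.} Let $t_0:=T$. Given
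$t_{k-1}$, choose $N_k\geq e^k$ so large that the claim holds and
$d_k<t_{k-1}/2$; the index $k$ marks the corresponding objects. Then choose
$0<t_k<t_{k-1}/2$ with $t_k\|\mathcal P_k\|_{L^2\to L^2}\leq1$. The intervals
$I_k:=[t_k,t_k+d_k]\subset(0,2^{1-k}T)$ are disjoint. Let $\zeta\in C^\infty(\C)$
equal $\bar w/w$ for $|w|\geq\frac14$. We define
\[
L_u:=\big(D_x+i\theta_k(t-t_k)\phi_k'\big)^p
+iN_k^{-1}\kappa_k(t-t_k)\chi_k(x)\zeta(k^2u)\qquad\text{for }t\in I_k,
\]
and $L_u:=D_x^p$ for all other $t$. For $\beta\geq1$, the function
$\partial_x^\beta\phi_k$ is $O(\px^{-1})$ uniformly in $k$ and vanishes for
$\px\leq N_k^{1/4}$. Also $k^n/N_k\to0$ for every $n$. So the lower order
coefficients on $I_k$ tend to $0$ uniformly as $k\to\infty$, with all their
derivatives in $(x,w)$, and they have the stated regularity and decay.

\smallskip\noindent{\bf Step 3. The datum.} By \eqref{ampl} and the
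Banach--Steinhaus theorem there is a smooth $h$, supported in $[-1,1]$, with
$|h|\leq\frac12$ and $\sup_k\|\mathcal P_kh\|_0=\infty$. Put
\[
h_0(x):=\sum_{k\geq1}k^{-2}
\Big(\chi_0\Big(\frac x2\Big)+\chi_0\Big(\frac{x-X_k}2\Big)\Big)\in H^\infty .
\]
Choose $u_0\in\{h_0,h_0+h\}$ with $\sup_k\|\mathcal P_ku_0\|_0=\infty$. In either
case $k^2|u_0|\geq\frac12$ on $\supp\chi_k$.

A solution $u\in C([0,T^*];H^\infty)$ would satisfy $\|u(t)-u_0\|_1\leq Ct$. For
large $k$ we would then have $k^2|u|\geq\frac14$ on $I_k\times\supp\chi_k$, so
that $u(t_k+\cdot)$ would solve \eqref{model} on $[0,d_k]$. Hence
\[
\|\mathcal P_ku_0\|_0\leq\|u(t_k+d_k)\|_0
+\|\mathcal P_k\|_{L^2\to L^2}\|u(t_k)-u_0\|_0
\]
would be bounded, a contradiction.
\end{proof}

\begin{Rem}
We have read the condition $a_j(t,\cdot,w)\in\Bi$ of \cite{AB} as holding, with
all derivatives, uniformly for bounded $(t,w)$. This is how it is used there,
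and a bound for each $t$ separately would not suffice. For example, take
$a_1=\dots=a_{p-1}=f=0$, $u_0=\px^{-1}$ and
$a_0=i\sum_{k\geq1}k2^k\kappa_0(2^kt)\chi_0(x-4k)$. A solution in
$C([0,T^*];H^\infty)$ would satisfy $\partial_tu=k2^k\kappa_0(2^kt)u+O(1)$ at
$x=4k$, and so
$|u(2^{-k},4k)|\geq e^k(\langle4k\rangle^{-1}-C2^{-k})\to\infty$.
\end{Rem}

\appendix
\section{Symbolic calculus}\label{app}

The class $S(\pxi^k)$ is H\"ormander's class $S^k_{1,1/2}$. We use the following
standard facts (see \cite[Chapters 2 and 3]{KG} or \cite[Section 18.1]{H}).

\begin{Th}
Let $a\in S^k_{1,1/2}$ and $b\in S^l_{1,1/2}$. Then $a(x,D_x)$ is bounded from
$H^{s+k}$ to $H^s$ for every $s$. The operators $a(x,D_x)b(x,D_x)$ and
$a(x,D_x)^*$ have symbols $a\#b$ and $a^*$ such that, for every $n\geq0$,
\[
a\#b-\sum_{\alpha<n}\frac{\partial_\xi^\alpha a\,D_x^\alpha b}{\alpha!}
\in S^{k+l-n/2}_{1,1/2},\qquad
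a^*-\sum_{\alpha<n}\frac{\partial_\xi^\alpha D_x^\alpha\bar a}{\alpha!}
\in S^{k-n/2}_{1,1/2}.
\]
The operator norm, and each seminorm of the two remainders, is controlled by a
finite set of seminorms of $a$ and $b$. This set depends only on the indices
involved.
\end{Th}

Now let $W,W'$ be weights, $a\in S(W)$ and $b\in S(W')$. The terms of index
$\alpha$ in the two sums lie in $S_\alpha(WW')$ and $S_\alpha(W)$ respectively.
For large $n$ the remainders lie in $S_1(WW')$ and $S_1(W)$, because a weight is
bounded above and below by powers of $\pxi$. Hence
\begin{equation}\label{calc}
a\#b-ab\in S_1(WW'),\qquad a^*-\bar a\in S_1(W),
\end{equation}
with the same control of seminorms. No regularity of the weights is needed.

\begin{thebibliography}{99}

\bibitem{AAC1} A.~Arias Junior, A.~Ascanelli, M.~Cappiello,
\emph{KdV-type equations in projective Gevrey classes}, arXiv:2212.10530.

\bibitem{AAC2} A.~Arias Junior, A.~Ascanelli, M.~Cappiello,
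\emph{Smoothing effect for higher order dispersive equations and applications to
nonlinear initial value problems}, arXiv:2508.04130.

\bibitem{AB} A.~Ascanelli, C.~Boiti,
\emph{Semilinear $p$-evolution equations in Sobolev spaces},
J. Differential Equations \textbf{260} (2016), 7563--7605; arXiv:1508.00020.

\bibitem{ABZ} A.~Ascanelli, C.~Boiti, L.~Zanghirati,
\emph{Well-posedness of the Cauchy problem for $p$-evolution equations},
J. Differential Equations \textbf{253} (2012), 2765--2795.

\bibitem{ABZ3} A.~Ascanelli, C.~Boiti, L.~Zanghirati,
\emph{Well-posedness in Sobolev spaces for semi-linear 3-evolution equations},
Ann. Univ. Ferrara \textbf{60} (2014), 5--21.

\bibitem{ABZnec} A.~Ascanelli, C.~Boiti, L.~Zanghirati,
\emph{A necessary condition for $H^\infty$ well-posedness of $p$-evolution
equations}, arXiv:1406.6183.

\bibitem{CKS} W.~Craig, T.~Kappeler, W.~Strauss,
\emph{Gain of regularity for equations of KdV type},
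Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{9} (1992), 147--186.

\bibitem{D} S.~Doi,
\emph{On the Cauchy problem for Schr\"odinger type equations and the regularity
of solutions}, J. Math. Kyoto Univ. \textbf{34} (1994), 319--328.

\bibitem{H} L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators III},
Springer, Berlin, 1985.

\bibitem{I} W.~Ichinose,
\emph{Some remarks on the Cauchy problem for Schr\"odinger type equations},
Osaka J. Math. \textbf{21} (1984), 565--581.

\bibitem{KB} K.~Kajitani, A.~Baba,
\emph{The Cauchy problem for Schr\"odinger type equations},
Bull. Sci. Math. \textbf{119} (1995), 459--473.

\bibitem{KG} H.~Kumano-go,
\emph{Pseudo-Differential Operators}, MIT Press, Cambridge, 1982.

\bibitem{R} M.~Reissig,
\emph{Weakly hyperbolic equations with time degeneracy in Sobolev spaces},
Abstr. Appl. Anal. \textbf{2} (1997), 239--256.

\end{thebibliography}

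\end{document}
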